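# Exact Laws for the Generalized Alignment Index (GALI) of Regular Orbits in the FPUT Lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

To separate regular from chaotic motion with a chaos indicator, one must know what values it takes on regular orbits. For the Generalized Alignment Index of order $k$ (GALI$_k$), these asymptotic values have so far been studied numerically. In this work we derive them. On any nondegenerate invariant torus we obtain their mean square, a sharp bound on their decrease with $k$, and a concentration estimate. For typical low-energy orbits of the $\beta$-Fermi-Pasta-Ulam-Tsingou (FPUT) lattice with $N$ particles, we prove that GALI$_k$ settles at a level of order $N^{-(k-1)/2}$, with an explicit universal limit law, and that $\mathrm{GALI}_N^{1/N}\approx0.22/\sqrt N$. Around two simple periodic orbits we find the dependence on distance and energy. It is monotone when $k$ is proportional to $N$, but not when $k$ is fixed. We also show that the initial deviation vectors matter: choosing them tangent to the energy surface raises the limiting value from $0$ to $1$.

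## Introduction

The GALI method [1] follows the volume spanned by $k$ unit deviation vectors from an orbit. For a Hamiltonian system with $N$ degrees of freedom, this volume typically decays exponentially on chaotic orbits. On an $N$-dimensional torus with $2\le k\le N$, it oscillates around a positive level, which we call the *plateau*. These laws, together with their versions for low-dimensional tori [2] and periodic orbits [3], describe the dependence on time. They do not give the height of the plateau.

The height was investigated numerically by Moges [4] and by Moges, Manos and Skokos [5], near two simple periodic orbits (SPO1 and SPO2 [6]) of the $\beta$-FPUT lattice with $N\le21$. They reported that the plateau

- decreases with the order $k$;
- increases with the distance $D$ from the periodic orbit;
- decreases as the energy grows;
- does not depend on the choice of the initial deviation vectors.

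To our knowledge, none of these observations has been proved, and no law is known for the dependence on $N$. Here we obtain formulas for all of these dependences and identify cases in which the observations fail.

Theorem 1 holds for any Hamiltonian at any energy. The explicit FPUT laws concern the low-energy regime, where most orbits are known to be regular [7]. In these laws we first let $t\to\infty$, then let the energy tend to zero, and finally let $N\to\infty$.

The paper is organized as follows:

1. Section 1 describes the variational equations on an invariant torus.
2. Section 2 expresses the plateau through one matrix and derives its general properties.
3. Section 3 treats the FPUT lattice: typical orbits, orbits around SPO1 and SPO2, and the role of the deviation vectors.
4. Section 4 summarizes the results and their limitations.

## 1. Hamiltonian mechanics on invariant tori

An orbit $z(t)\in\mathbb R^{2N}$ and a deviation vector $v(t)$ obey

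$$\dot z=J\nabla H(z),\qquad \dot v=JSv,\qquad J=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix},$$

where $S$ is the Hessian of $H$ at $z(t)$.

We consider regular orbits $z(t)=K(\theta_0+\nu t)$, where $K$ is a smooth embedding of $\mathbb T^N$ and the components of $\nu$ are rationally independent. Put $L=\partial K/\partial\theta$ and $g=L^TL$. The matrix $L^TJL$ is preserved by the flow, so it is constant on the torus. It represents an exact form, so it vanishes.

The next lemma is standard. Its frame comes from [8], and the linear growth that it describes also underlies the analysis in [1, 9].

**Lemma 1.** *Let $A$ be the mean over $\mathbb T^N$ of*

$$T=g^{-1}L^T(JSJ^T-S)Lg^{-1},\tag{1}$$

*and let $\mathcal M(\theta)=L(\theta)\,A\,L(\theta_0)^TJ$. Then*

$$v(t)=t\,\mathcal M(\theta_0+\nu t)\,v(0)+o(t).\tag{2}$$

*The matrix $A$ is the same in all canonical coordinates.*

*Proof.* Let $n=J^TLg^{-1}$, so that $L^Tn=0$ and $L^TJn=I_N$. Write $v=La+nb$. Then $b=L^TJv$, which is constant because $\dot L=JSL$. The variational equations become $L\dot a=(JSn-\dot n)b$. Multiplying by $g^{-1}L^T$ and using $L^T\dot n=-\dot L^Tn$ gives $\dot a=Tb$. Time averages on the torus equal phase averages, so $a(t)=tAb+o(t)$, which proves (2).

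A canonical change of coordinates multiplies $v$ and $L$ by the same symplectic matrix and leaves $b$ unchanged. Hence (2) holds in the new coordinates with the same $A$. ∎

We call the torus *nondegenerate* if $\det A\ne0$.

## 2. The GALI method

### 2.1 Asymptotic values

For nonzero vectors $w_i$, let

$$G(w_1,\dots,w_k)=\frac{|w_1\wedge\dots\wedge w_k|}{|w_1|\cdots|w_k|},\qquad \mathrm{GALI}_k(t)=G(v_1(t),\dots,v_k(t)).$$

From now on $2\le k\le N$ and $v_i=v_i(0)$. On a nondegenerate torus, $\mathcal M(\theta)$ has rank $N$, and its kernel is the tangent space at $z(0)$. If no $v_i$ lies in this kernel, (2) gives

$$\mathrm{GALI}_k(t)-\Gamma_k(\theta_0+\nu t)\to0,\qquad \Gamma_k(\theta)=G(\mathcal M(\theta)v_1,\dots,\mathcal M(\theta)v_k).\tag{3}$$

The long-time statistics of GALI$_k$ are therefore those of $\Gamma_k(\theta)$ with $\theta$ uniform on $\mathbb T^N$.

### 2.2 Properties for random deviation vectors

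We call a random vector *admissible* if its coordinates are independent and identically distributed (i.i.d.), with mean $0$, variance $1$, and fourth moment and density both bounded by a constant $c_0$. After a rescaling, which does not affect the GALIs, this covers the uniform and normal laws used in [4, 5].

Below, $C$ denotes constants depending only on $c_0$. We write $\|X\|$ and $\|X\|_F$ for the operator and Frobenius norms. The symbol $e_k$ denotes the $k$th elementary symmetric function of a list of numbers, or of the eigenvalues of a matrix.

**Lemma 2.** *Let $v$ be admissible.*

*(i) $\operatorname{Var}(v^TXv)\le C\|X\|_F^2$ for symmetric $X$.*

*(ii) $\mathbb E\log^2(|Xv|/\|X\|_F)\le C$ for every $X\neq0$.*

*(iii) $\mathbb E\log|\Pi v|^2\ge\log d-C/\sqrt d$ for every orthogonal projection $\Pi$ of rank $d\ge1$.*

*Proof.* Part (i) follows by expanding the square.

For (ii), put $y=|Xv|^2/\|X\|_F^2$. Since $\mathbb Ey=1$, the positive part $\log^+y$ has bounded second moment. By the spectral theorem, $y$ is a convex combination of terms $\langle u_j,v\rangle^2$ with $|u_j|=1$. Each $\langle u_j,v\rangle$ has density at most $\sqrt2c_0$, by the Ball–Rogozin bound (see [10]). The function $(\log^-y)^2$, where $\log^-=\max(-\log,0)$, is convex. Hence

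$$\mathbb E(\log^-y)^2\le\max_j\mathbb E\big(\log^-\langle u_j,v\rangle^2\big)^2\le C.$$

For (iii), take $X=\Pi$. By (i), $\operatorname{Var}y\le C/d$, so $\mathbb P(y<1/2)\le C/d$. For $y\ge1/2$ we have $\log^-y\le2|y-1|$. Applying the Cauchy–Schwarz inequality on both events, together with (ii), gives $\mathbb E\log^-y\le C/\sqrt d$. ∎

**Theorem 1.** *Let $\mathcal M$ be any matrix of rank $N$ with $2N$ columns. Let $v,v_1,v_2,\dots$ be i.i.d. vectors with $\mathcal Mv\neq0$ almost surely, and put $\Gamma_k=G(\mathcal Mv_1,\dots,\mathcal Mv_k)$.*

*(a) Let $u=\mathcal Mv/|\mathcal Mv|$, and let $p_1,\dots,p_N$ be the eigenvalues of $\mathbb E\,uu^T$ on the range of $\mathcal M$. Then*

$$\mathbb E\Gamma_k^2=k!\,e_k(p),\qquad \mathbb E\Gamma_{k+1}^2\le\Big(1-\frac kN\Big)\mathbb E\Gamma_k^2 .$$

*Equality holds when all $p_j=1/N$. In particular, $\mathbb E\Gamma_k^2\le e^{-k(k-1)/(2N)}$.*

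*(b) If $v$ is admissible, then*

$$\mathbb E\left|\log\Gamma_k-\tfrac12\log\big(k!\,e_k(\mathcal M^T\mathcal M)\big)+k\,\mathbb E\log|\mathcal Mv|\right|\le C\sqrt k.\tag{4}$$

*Proof.* (a) Work in an eigenbasis of $\mathbb Euu^T$. By the Cauchy–Binet formula, $\Gamma_k^2$ is the sum of the squared $k\times k$ minors of the matrix of unit vectors. Expanding the minor with row set $\sigma$ shows that its mean square is $k!\prod_{j\in\sigma}p_j$. (This is a classical identity for random volumes; see [11].)

The means $m_k=e_k(p)/\binom Nk$ satisfy $m_{k+1}\le m_1m_k$ by Newton's inequalities, and $m_1=1/N$. This is the stated inequality. Iterating it from $\Gamma_1=1$ gives the last bound.

(b) Write $\mathcal M^T\mathcal M=\sum_{j=1}^N\lambda_ju_ju_j^T$ with orthonormal $u_j$. Then

$$|\mathcal Mv_1\wedge\dots\wedge\mathcal Mv_k|^2=\sum_{|\sigma|=k}d_\sigma\prod_{j\in\sigma}\lambda_j,\qquad d_\sigma=\det\big(\langle u_j,v_i\rangle\big)^2_{j\in\sigma,\;i\le k}.$$

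By Gram–Schmidt, $d_\sigma=\prod_i|\Pi_iv_i|^2$. Here $\Pi_i$ projects onto the subspace of $\operatorname{span}\{u_j:j\in\sigma\}$ orthogonal to $v_1,\dots,v_{i-1}$. It is independent of $v_i$ and almost surely has rank $k-i+1$. Thus $\mathbb Ed_\sigma=k!$, and Lemma 2(iii) gives $\mathbb E\log d_\sigma\ge\log k!-C\sqrt k$.

Let $q$ be the squared volume divided by $k!\,e_k(\lambda)$. It is a convex combination of the numbers $d_\sigma/k!$. Hence $\mathbb Eq=1$, and $\mathbb E\log q\ge-C\sqrt k$ by concavity. It follows that

$$\mathbb E|\log q|\le2\,\mathbb Eq-\mathbb E\log q\le C\sqrt k.$$

Finally, $\sum_i\log|\mathcal Mv_i|$ has variance at most $Ck$, by Lemma 2(ii). ∎

The comparison of $\mathbb Eq$ with $\mathbb E\log q$ is in the spirit of Barvinok's determinant estimators [12]. Related limit theorems for elliptical laws appear in [13].

Part (a) proves the decrease with $k$ on every nondegenerate torus, and it survives averaging over $\theta$. Part (b) shows that, up to an error of order $\sqrt k$, the law of the deviation vectors enters $\log\Gamma_k$ only through the number $\mathbb E\log|\mathcal Mv|$.

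## 3. Behavior of the GALI for regular motion in the FPUT lattice

### 3.1 The model and its low-energy limit

For $N\ge3$ and $\beta>0$, the Hamiltonian is

$$H=\frac12\sum_{i=1}^Np_i^2+\sum_{i=0}^N\Big[\frac12(x_{i+1}-x_i)^2+\frac\beta4(x_{i+1}-x_i)^4\Big]=H_2+H_4,$$

with $x_0=x_{N+1}=0$. Substitute $x_i=\sqrt{2/(N+1)}\sum_jQ_j\sin\frac{\pi ij}{N+1}$, and likewise for the momenta. This orthogonal change of variables gives $H_2=\sum_jE_j$, where

$$E_j=\tfrac12(P_j^2+\omega_j^2Q_j^2)=\omega_jI_j,\qquad\omega_j=2\sin\frac{\pi j}{2(N+1)}.$$

The phases are defined by $(\omega_jQ_j,P_j)=\sqrt{2E_j}\,(\sin\theta_j,\cos\theta_j)$.

Rink [7, Corollary 7.3] proved that, for every $N$, the quartic Birkhoff normal form depends only on the $E_j$. It therefore equals $H_2$ plus the phase average of $H_4$. To compute this average, put $j^*=N+1-j$ and $c_j(i)=\cos\frac{\pi j(i+1/2)}{N+1}$. Then

$$x_{i+1}-x_i=\sqrt{\tfrac2{N+1}}\sum_j\omega_jQ_jc_j(i),\qquad\sum_{i=0}^Nc_j(i)^2c_l(i)^2=\frac{N+1}8\,(2+\delta_{jl}-\delta_{jl^*}).$$

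The averages of $(\omega_jQ_j)^2$ and $(\omega_jQ_j)^4$ are $E_j$ and $\frac32E_j^2$. Therefore

$$\overline{H_4}=\frac\mu2\sum_{j,l}B_{jl}E_jE_l,\qquad\mu=\frac{3\beta}{8(N+1)},\qquad B=4\,\mathbf 1\mathbf 1^T-B_0.\tag{5}$$

Here $\mathbf 1$ is the vector of ones. The matrix $B_0$ is block diagonal, with a block $\begin{pmatrix}1&2\\2&1\end{pmatrix}$ on each pair $\{j,j^*\}$ and the entry $2$ if $j=j^*$. Up to an overall factor, (5) is the case without cubic term of [14, Theorem 1.3].

Since $\mathbf 1^TB_0^{-1}\mathbf 1\ge N/3$, the Sherman–Morrison formula shows that $B$ is invertible, with $\|B^{-1}\|$ bounded by a power of $N$.

We use the KAM theorem in the following form [15, Theorems A and B]. Consider the Hamiltonian

$$\lambda\cdot I+\tfrac12I\cdot A_0I+\varepsilon h(I,\theta,\varepsilon)\tag{6}$$

on $\mathcal U\times\mathbb T^N$, where $\mathcal U$ is a box and $\det A_0\neq0$. Assume that $h$ is analytic and bounded on a fixed complex neighborhood. Given $\eta>0$, for small $\varepsilon$ this domain is filled, up to measure $\eta$, by Diophantine invariant tori. Their embeddings are $\eta$-close in $C^1$ to maps $\theta\mapsto(\theta,I_*)$ with constant $I_*$. The threshold for $\varepsilon$ is independent of $\lambda$, which only translates the frequency domain.

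For a point $\zeta$, let $\zeta_\theta$ be the point with the same mode energies and with phases $\theta$.

**Theorem 2.** *Fix $N$ and $\delta>0$, and let $\zeta$ be a random point with a density. For all small $\varepsilon$, with probability at least $1-\delta$, the point $\sqrt\varepsilon\,\zeta$ lies on a nondegenerate invariant torus for which*

$$\sup_\theta\Big\|\frac{\mathcal M(\theta)}{\mu\varepsilon}-\sum_{j,l}B_{jl}\,J\nabla E_j(\zeta_\theta)\,\nabla E_l(\zeta)^T\Big\|<\delta.\tag{7}$$

*Proof.* Rescaling the coordinates by $\sqrt\varepsilon$ replaces $H$ by $H_2+\varepsilon H_4$ and leaves the evolution of deviation vectors unchanged. The normalizing transformation is $\mathrm{id}+O(\varepsilon)$ on bounded complex sets. It brings the Hamiltonian to

$$\omega\cdot I+\tfrac\varepsilon2I\cdot A_0I+O(\varepsilon^2),\qquad (A_0)_{jl}=\mu\,\omega_jB_{jl}\,\omega_l.$$

Choose a compact box in $(0,\infty)^N$ whose interior contains the actions of $\zeta$ with probability greater than $1-\delta/2$. In the time $\varepsilon t$, the Hamiltonian has the form (6) with $\lambda=\omega/\varepsilon$. Because $\zeta$ has a density, the gaps between the tori have probability less than $\delta/2$ once $\eta$ and $\varepsilon$ are small.

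On these tori, in the variables $(\theta,I)$, we have $L=(I_N,0)^T+O(\eta)$ and $S=\operatorname{diag}(0,A_0)+O(\varepsilon)$. Equation (1) then gives $A=\varepsilon\,(A_0+O(\eta+\varepsilon))$ in the original time. In the rescaled Cartesian variables, the $j$th column of $L(\theta)$ is $J\nabla I_j(\zeta_\theta)+O(\eta+\varepsilon)$. Substituting these expressions into $\mathcal M$ and taking $\eta$ small proves (7). ∎

To simplify (7), introduce

$$\rho_j=|\nabla E_j(\zeta)|,\qquad\rho_j'=|\nabla E_j(\zeta_\theta)|,\qquad R=\operatorname{diag}(\rho),\qquad R'=\operatorname{diag}(\rho').$$

Each of $\rho_j^2$ and $\rho_j'^2$ equals $2E_j(\cos^2\vartheta+\omega_j^2\sin^2\vartheta)$, where $\vartheta$ is the corresponding phase. Let $\mathcal N$ be the matrix with orthonormal rows $\nabla E_j(\zeta)^T/\rho_j$, and put $\xi_i=\mathcal Nv_i$. The vectors $J\nabla E_j(\zeta_\theta)/\rho_j'$ are also orthonormal. Hence the low-energy plateau is

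$$\mathcal G_k=G(M\xi_1,\dots,M\xi_k),\qquad M=R'BR=4\rho'\rho^T-M_0,\qquad M_0=R'B_0R.\tag{8}$$

Take $\theta$ uniform and the $v_i$ admissible, all independent of each other and of $\zeta$. By (3) and (7), the orbit of $\sqrt\varepsilon\,\zeta$ satisfies

$$\lim_{\varepsilon\to0}\ \limsup_{t_f\to\infty}\left|\frac1{t_f}\int_0^{t_f}\mathbb E\,\psi(\mathrm{GALI}_k(t))\,dt-\mathbb E\,\psi(\mathcal G_k)\right|=0$$

for every continuous $\psi$ on $[0,1]$.

Note that $\mathcal G_k$ does not depend on $\beta$ and is unchanged when $\zeta$ is multiplied by a constant. Thus, for every $N$, only the ratios of the mode energies matter.

### 3.2 The GALIs of typical regular orbits

By a *typical* orbit we mean one with $\zeta$ uniform in $\{H_2\le1\}$. This is the low-energy limit of the Liouville measure. By scale invariance, we may instead take all $\omega_jQ_j$ and $P_j$ to be independent standard normal variables. Then $E_j=\chi_j$ are independent exponential variables of mean $1$, and the phases are uniform.

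Let $M_\varphi$ be the random $2\times2$ block of $M_0$ for two such modes with frequencies $2\sin\varphi$ and $2\cos\varphi$, where $\varphi$ is uniform on $(0,\pi/2)$. For $0<\alpha\le1$, define

$$\Lambda(z)=\tfrac12\,\mathbb E\log\det(I_2+zM_\varphi^TM_\varphi),\qquad
\log\kappa(\alpha)=\frac{\log\alpha-1}2+\frac1{2\alpha}\inf_{z>0}\big[\Lambda(z)-\alpha\log z\big].$$

We write $\gamma$ for Euler's constant, $\mathsf C$ for Catalan's constant, and $\Rightarrow$ for convergence in distribution. The symbols $O_P$ and $o_P$ denote bounds in probability.

**Theorem 3.** *For typical orbits and any admissible deviation vectors, the following hold as $N\to\infty$.*

*(a) For fixed $k$ and independent standard normal $Z_i$,*

$$N^{(k-1)/2}\,\mathcal G_k\ \Rightarrow\ \Big(\frac{5\sqrt2}{12}\Big)^{k-1}\frac{\sqrt{Z_1^2+\dots+Z_k^2}}{|Z_1\cdots Z_k|}.\tag{9}$$

*In particular, $\mathbb P(\sqrt N\,\mathcal G_2>x)\to\operatorname{erf}\big(\tfrac5{6x}\big)$ for $x>0$.*

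*(b) For $k=\lfloor\alpha N\rfloor$, in probability,*

$$\sqrt N\,\mathcal G_k^{1/k}\to\frac{\sqrt2\,e^{\gamma/2}}{12}\,\kappa(\alpha).$$

*In particular,*

$$\sqrt N\,\mathcal G_N^{1/N}\to\frac1{\sqrt{96}}\exp\Big(\frac{16\,\mathsf C}{3\pi}-\frac{\gamma+1}2\Big)\approx0.22.\tag{10}$$

The mechanism is visible in (8). A change of the total energy shifts all frequencies together. This produces the rank-one term, of size $N$, which nearly aligns all deviation vectors. The remaining term separates them only by an amount of order $\sqrt N$. The following lemma makes this precise.

**Lemma 3.** *Fix $1\le r\le k$, and let $w_i=Ua_i+y_i$ with $U\in\mathbb R^{N\times r}$. Let $\Pi$ project onto the orthogonal complement of the range of $U$. Assume that, as $N\to\infty$:*

- *$U^TU/N^2\to W^TW$ in probability, with $W$ an invertible $r\times r$ matrix;*
- *the $a_i$ converge jointly in distribution to independent standard normal vectors $Z_i\in\mathbb R^r$;*
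- *$|y_i|=O_P(\sqrt N)$, and $\langle\Pi y_i,\Pi y_j\rangle/N\to\tau^2\delta_{ij}$ in probability, with $\tau>0$.*

*Then*

$$N^{(k-r)/2}\,G(w_1,\dots,w_k)\Rightarrow\tau^{k-r}\,\frac{|\det W|\,\det\big(\sum_iZ_iZ_i^T\big)^{1/2}}{\prod_i|WZ_i|}.$$

*Proof.* Let $h$ be the $r\times k$ matrix of coordinates of the vectors $(I-\Pi)w_i/N$ in an orthonormal basis of the range of $U$. Up to a common orthogonal transformation, its columns converge jointly in distribution to $WZ_i$.

The Gram matrix of the $w_i$ is $N^2h^Th+NX$, where $X\to\tau^2I_k$. Its determinant is

$$N^k\det X\,\det(I_r+NhX^{-1}h^T)=N^{k+r}\big(\tau^{2(k-r)}\det(hh^T)+o_P(1)\big).$$

Dividing by $\prod_i|w_i|^2=N^{2k}\big(\prod_i|h_i|^2+o_P(1)\big)$ gives the result. ∎

*Proof of Theorem 3(a).* The averages of $\omega_j^2$ and $\omega_j^4$ over $j$ tend to $2$ and $6$. Moreover,

$$\omega_{j^*}^2=4-\omega_j^2,\qquad\mathbb E\rho_j^2=1+\omega_j^2,\qquad\mathbb E\rho_j^2\rho_j'^2=2(1+\omega_j^2)^2.$$

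The law of large numbers therefore gives

$$\frac{|\rho|^2}N\to3,\qquad\frac{|\rho'|^2}N\to3,\qquad\frac{\|M_0\|_F^2}N\to2(1+4+6)+4(5+8-6)=50.\tag{11}$$

The last two terms come from the entries $(j,j)$ and $(j,j^*)$. We also have $\|M_0\|\le3\max\rho_j\max\rho_j'=O_P(\log N)$.

Apply Lemma 3 with $r=1$ and

$$U=4|\rho|\rho',\qquad a_i=\frac{\langle\rho,\xi_i\rangle}{|\rho|}=\frac{\langle\nabla H_2(\zeta),v_i\rangle}{|\nabla H_2(\zeta)|},\qquad y_i=-M_0\xi_i.$$

By (11), $W=12$. The lattice coordinates of $\nabla H_2(\zeta)$ are normal with variance at most $4$, so their maximum is $o_P(|\rho|)$. Conditionally on $\zeta$, Lyapunov's central limit theorem then applies to the $a_i$.

Put $X=\Pi M_0\mathcal N$. Since $0\le\|M_0\|_F^2-\|X\|_F^2\le r\|M_0\|^2$, we have $\|X\|_F^2/N\to50$. Conditionally on $(\zeta,\theta)$, the product $\langle Xv_i,Xv_j\rangle$ has mean $\|X\|_F^2\delta_{ij}$. Its variance is at most $C\|X\|^2\|X\|_F^2=o_P(N^2)$, by Lemma 2(i) for $i=j$ and by direct expansion for $i\ne j$. Thus $\tau^2=50$. Finally, $|y_i|=O_P(\sqrt N)$ by (11). This proves (9).

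For $k=2$, polar coordinates show that $Z_1Z_2/\sqrt{Z_1^2+Z_2^2}$ is normal with variance $1/4$. This gives the error function. ∎

*Proof of Theorem 3(b).* Apply (4) to $M\mathcal N$, conditionally on $(\zeta,\theta)$:

$$\frac1k\log\mathcal G_k=\frac1{2k}\log\big(k!\,e_k(M^TM)\big)-\mathbb E_v\log|M\xi|+o_P(1).\tag{12}$$

*Step 1: the norms.* By the proof of (a), $\|M\|_F/N\to12$, and the conditional law of $|M\xi|/N$ tends to that of $12|Z_1|$. Lemma 2(ii) provides uniform integrability of the logarithm. Hence

$$\mathbb E_v\log|M\xi|=\log N+\log12-\tfrac12(\gamma+\log2)+o_P(1).$$

*Step 2: removing the rank-one term.* We have $M=M_0Y$, where $Y=R^{-1}B_0^{-1}BR$ equals $-I$ plus a matrix of rank one. All but at most two singular values of $Y$ equal $1$.

With probability tending to one, all $\chi_j$ lie in $[N^{-2},N]$. Since $\omega_j\ge2/(N+1)$, the norms of $Y$ and $Y^{-1}$ are then bounded by powers of $N$. The same is true of their $k$th exterior powers, uniformly in $k$. As $e_k(M^TM)=\|\wedge^kM\|_F^2$, we obtain

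$$\log e_k(M^TM)=\log e_k(M_0^TM_0)+O_P(\log N).$$

*Step 3: the case $\alpha<1$.* Write $e_j=e_j(M_0^TM_0)$ and $F(z)=\det(I+zM_0^TM_0)=\sum_je_jz^j$. The numbers $e_jz^j/F(z)$ form the law of a sum of $N$ independent Bernoulli variables. At the minimizer of $F(z)z^{-k}$, this law has mean $k$. An integer mean of such a law is also a mode [16]. Therefore

$$e_k\le\inf_{z>0}F(z)z^{-k}\le(N+1)\,e_k.$$

The blocks of $M_0$ are independent, so $N^{-1}\log F(z)\to\Lambda(z)$ in probability for each $z$. These functions are convex in $\log z$, and $\Lambda(z)-\alpha\log z\to\infty$ as $z\to0$ and as $z\to\infty$. Thus the infima converge:

$$N^{-1}\log e_k\to\inf_{z>0}\big[\Lambda(z)-\alpha\log z\big].\tag{13}$$

*Step 4: the case $\alpha=1$.* Now $e_N=(\det M_0)^2$, so $N^{-1}\log e_N\to\mathbb E\log|\det M_\varphi|$ by the law of large numbers. By monotone convergence, this is again the right side of (13).

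To evaluate it, we use

$$\mathbb E\log\chi_j=-\gamma,\qquad\frac1{2\pi}\int_0^{2\pi}\log(\cos^2\vartheta+\omega^2\sin^2\vartheta)\,d\vartheta=2\log\frac{1+\omega}2,$$

$$\int_0^{\pi/2}\log(1+2\sin\varphi)\,d\varphi=\frac{4\mathsf C}3.$$

The last integral follows from $1+2\cos x=\sin\frac{3x}2/\sin\frac x2$ and the series $\log|2\sin\frac x2|=-\sum_{n\ge1}n^{-1}\cos nx$. We find

$$\mathbb E\log|\det M_\varphi|=\log3+2\Big(\frac{16\,\mathsf C}{3\pi}-\gamma-\log2\Big).$$

Inserting these results and Stirling's formula into (12) proves (b), including (10). ∎

### 3.3 Regular motion around SPO1 and SPO2

Each family of periodic orbits fills the plane of a single mode $m$.

| Orbit | Displacement pattern | $m$ | $\omega_m^2$ | $b=B_{mm}$ |
|---|---|---|---|---|
| SPO1 ($N$ odd) | $x,0,-x,0,\dots$ | $(N+1)/2$ | 2 | 2 |
| SPO2 ($3\mid N+1$) | $x,-x,0,\dots$ | $2(N+1)/3$ | 3 | 3 |

To move away from this plane, we spread a fraction $0<f<1$ of the energy randomly over the other modes:

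$$E_m=(1-f)N,\qquad E_j=f\chi_j\quad(j\ne m),$$

with uniform phases. Multiplying $\zeta$ by an independent factor, uniform on $[1,2]$, gives it a density without changing $\mathcal G_k$.

We measure the distance from the plane in the energy norm, $D^2=2\sum_{j\ne m}E_j$. Then $D^2/(2H_2)\to f$ as $N\to\infty$. Thus $f$ increases with the distance at fixed energy and decreases with the energy at fixed distance.

Let $s$ and $s'$ be the values of $\cos^2\vartheta+\omega_m^2\sin^2\vartheta$ at the initial and current phases of mode $m$. Define

$$W_f=\begin{pmatrix}\sqrt{2(1-f)s'}&0\\0&\sqrt{3f}\end{pmatrix}\begin{pmatrix}b&4\\4&4\end{pmatrix}\begin{pmatrix}\sqrt{2(1-f)s}&0\\0&\sqrt{3f}\end{pmatrix}.$$

Here $Z$ and $Z_i$ denote standard normal vectors in $\mathbb R^2$, independent of each other and of $s,s'$.

**Theorem 4.** *For SPO1 and SPO2, and any admissible deviation vectors, the following hold as $N\to\infty$.*

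*(a) For fixed $k\ge2$,*

$$N^{(k-2)/2}\,\mathcal G_k\Rightarrow(5\sqrt2f)^{k-2}\,\frac{|\det W_f|\,\det\big(\sum_{i\le k}Z_iZ_i^T\big)^{1/2}}{\prod_{i\le k}|W_fZ_i|}.$$

*Almost surely, this limit is positive for $0<f<1$ and tends to $0$ both as $f\to0$ and as $f\to1$.*

*(b) For $k=\lfloor\alpha N\rfloor$,*

$$\sqrt N\,\mathcal G_k^{1/k}=\kappa(\alpha)\,f\,\exp\big(-\mathbb E_Z\log|W_fZ|\big)+o_P(1).$$

*For all $s,s'$, the leading term is strictly increasing in $f$.*

*Proof.* Condition on the two phases of mode $m$. Let $\mathbf e_j$ denote the coordinate vectors. A circle on a vector, or on a matrix, means that its $m$th entry, or column, is set to zero.

(a) From (8),

$$M\xi=(\rho_mR'B\mathbf e_m)\,\xi_m+(4|\rho^\circ|\rho')\,\frac{\langle\rho^\circ,\xi\rangle}{|\rho^\circ|}-M_0^\circ\xi.$$

We apply Lemma 3 with $r=2$, taking the two vectors in parentheses as the columns of $U$.

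We have $\rho_m^2=2(1-f)sN$ and $\rho_m'^2=2(1-f)s'N$, while $|\rho^\circ|^2/N$ and $|\rho'^\circ|^2/N$ tend to $3f$. So, up to $o_P(1)$, the matrix $U/N$ has coordinates $W_f$ in the orthonormal pair $(\mathbf e_m,\rho'^\circ/|\rho'^\circ|)$.

The components of $a_i$ are the scalar products of $v_i$ with the unit vectors along $\nabla E_m$ and $\sum_{j\ne m}\nabla E_j$. These unit vectors are orthogonal, and their largest lattice coordinates are $o_P(1)$. The central limit theorem applies as before.

Outside its $m$th row, $M_0^\circ$ has operator norm $O_P(\log N)$ and squared Frobenius norm $(50f^2+o_P(1))N$. For SPO1, the $m$th row vanishes. For SPO2, it has the single entry $2\rho_m'\rho_{m^*}=O_P(\sqrt N)$. In that case the range of $U$ contains

$$4\rho'-R'B\mathbf e_m=\rho_m'\mathbf e_m+2\rho'_{m^*}\mathbf e_{m^*}.$$

Thus $|\Pi\rho_m'\mathbf e_m|=O_P(1)$, and this entry contributes only $O_P(1)$ to $\Pi M_0^\circ$. The variance estimate in the proof of Theorem 3(a) now gives $\tau^2=50f^2$, which proves the limit law.

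We have $|\det W_f|=24(4-b)\sqrt{ss'}\,f(1-f)$. At $f=0$ and at $f=1$, the matrix $W_f$ has rank one, so $W_fZ_i\neq0$ almost surely. This proves the remaining claims in (a).

(b) We can write $M=f\,\Delta M^{\rm typ}\Delta$, where $M^{\rm typ}$ is the matrix of Section 3.2. The diagonal matrix $\Delta$ differs from the identity only in its $m$th entry, $\sqrt{(1-f)N/(f\chi_m)}$. As in Step 2 above,

$$\log e_k(M^TM)=2k\log f+\log e_k\big((M^{\rm typ})^TM^{\rm typ}\big)+O_P(\log N).$$

As in Step 1, $\mathbb E_v\log|M\xi|=\log N+\mathbb E_Z\log|W_fZ|+o_P(1)$. The formula follows from (12) and (13).

For monotonicity, put $u=2(1-f)/f$. The leading term equals $\kappa(\alpha)\exp(-\mathbb E_Z\log|W_fZ/f|)$, and

$$W_f/f=\operatorname{diag}(\sqrt{us'},\sqrt3)\begin{pmatrix}b&4\\4&4\end{pmatrix}\operatorname{diag}(\sqrt{us},\sqrt3).$$

Increasing $u$ in the left factor strictly increases $|W_fZ/f|$ almost surely. Increasing $u$ in the right factor amounts to adding an independent centered normal vector. By Anderson's inequality [17], this cannot increase the probability of any ball centered at the origin. Hence $\mathbb E_Z\log|W_fZ/f|$ is strictly increasing in $u$, and so strictly decreasing in $f$. ∎

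Part (b) establishes, at low energy and high order, the trends with distance and energy reported in [4, 5]. It shows that both are a dependence on the single ratio $D^2/H$. Part (a) shows that these trends cannot hold over the whole range for a fixed order in long chains.

### 3.4 Statistical analysis of deviation vectors

The limits in Theorems 3 and 4 are the same for all admissible laws. In this sense the plateau is independent of the initial deviation vectors. However, the limit (9) is random and has infinite mean. Averages of $\log\mathrm{GALI}_k$, which are controlled by (4), are therefore more stable than averages of GALI$_k$ itself.

The next theorem explains the agreement between the two normalizations compared in [4, 5], and shows where independence ends.

**Theorem 5.**

*(a) On any nondegenerate torus, the mean of $\log(\Gamma_k/\mathrm{GALI}_k(0))$ for independent standard normal vectors equals the mean of $\log\Gamma_k$ for their orthonormalization.*

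*(b) Consider typical FPUT orbits, and project admissible initial vectors orthogonally onto the tangent space of the energy surface. Then, for each fixed $k$, the low-energy plateau tends to $1$ in probability as $N\to\infty$.*

*Proof.* (a) Let $\hat v_i=v_i/|v_i|$, and let $o_i$ be the Gram–Schmidt vectors. Both families span the same space, so

$$\frac{G(\mathcal Mv_1,\dots,\mathcal Mv_k)}{G(v_1,\dots,v_k)}=G(\mathcal Mo_1,\dots,\mathcal Mo_k)\prod_{i=1}^k\frac{|\mathcal Mo_i|}{|\mathcal M\hat v_i|}.$$

Each $o_i$ and each $\hat v_i$ is uniform on the unit sphere. Hence the logarithm of the product has mean zero.

(b) As $\varepsilon\to0$, the unit normal to the energy surface tends to $\nabla H_2(\zeta)/|\nabla H_2(\zeta)|$. By (7), the plateau is then given by (8) with $\xi_i$ replaced by $\xi_i-a_i\rho/|\rho|$. The rank-one term annihilates this vector, so its image is

$$-M_0\xi_i+a_iM_0\rho/|\rho|=-M_0\xi_i+O_P(\log N).$$

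The variance estimate in the proof of Theorem 3(a), applied to $M_0\mathcal N$, shows that the Gram matrix of these images, divided by $50N$, tends to $I_k$. ∎

On the same orbits, then, unrestricted vectors give a plateau tending to $0$, whereas vectors obeying one linear constraint give a plateau tending to $1$.

## 4. Summary and discussion

We reduced the asymptotic GALI values of regular orbits to a random volume determined by one matrix. We then evaluated this volume for the low-energy $\beta$-FPUT lattice. The values depend on:

- **The order $k$.** On every nondegenerate torus, the mean square is multiplied by at most $1-k/N$ when $k$ increases by one (Theorem 1).
- **The number of particles.** For typical orbits, the plateau has order $N^{-(k-1)/2}$ for fixed $k$, and equals $((c+o_P(1))/\sqrt N)^N$ with $c\approx0.22$ for $k=N$ (Theorem 3).
- **The distance and the energy.** Around SPO1 and SPO2, these enter only through $D^2/H$. The dependence is increasing for orders proportional to $N$ and non-monotone for fixed orders (Theorem 4).
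- **The deviation vectors.** All admissible laws give the same limits, but energy-preserving vectors do not (Theorem 5).

One practical consequence is that any fixed threshold on GALI$_k$, used with unrestricted admissible vectors, labels most low-energy regular orbits of a long enough chain as chaotic. For fixed $k$, taking the initial vectors tangent to the energy surface keeps the plateau near $1$.

The results have three limitations. First, the energy below which Theorem 2 applies depends on $N$, and we have not estimated it. Second, the approach to the destabilization energy of the periodic orbits lies outside the low-energy limit, so only the general results of Sections 1 and 2 and Theorem 5(a) apply there. Third, the uncentered exponential law tested in [4, 5] is covered by Theorem 1(a), but not by the large-$N$ laws.
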